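\documentclass{article}

\begin{document}

\title{Lie derivatives and $G_{2}$-manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newcommand{\bC}{{\bf C}}
\newcommand{\bR}{{\bf R}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\shalf}{{\textstyle \frac{1}{2}}}
\newcommand{\sthird}{{\textstyle \frac{1}{3}}}
\newcommand{\squart}{{\textstyle \frac{1}{4}}}
\newcommand{\ssixth}{{\textstyle \frac{1}{6}}}
\newcommand{\sthreetwo}{{\textstyle \frac{3}{2}}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\section{Introduction}

This note gives simpler proofs of the central results of Donaldson's paper \cite{D}. The main result there, Proposition 1, expresses the Hermitian part of the second fundamental form of a hypersurface in a $G_{2}$-manifold through the induced $3$-form, so that an intrinsic convexity condition forces the mean curvature to be positive. The paper goes on to two rigidity theorems for cobordisms: Corollary 1, for integrable $SL(3,\bC)$-structures, and Proposition 9, for branched maximal sections. We derive all three from the formula for the Lie derivative of a closed form. No curvature tensor appears.

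That formula is standard. Harvey and Lawson \cite[Theorem 2.2]{HL} made it the basis of their study of convexity in calibrated geometry, and our treatment of hypersurfaces is an instance of their method. Relations between the second fundamental form and the induced structure go back to Calabi \cite{C}, and were worked out for general $G_{2}$-structures by Mart\'{\i}n Cabrera \cite{MC}. In the rigidity theorems we keep two of Donaldson's ideas: the use of a harmonic function, and the removal of a tube around the branch set. What we add is an identity (Lemma 1) which shows directly that the gradient flow of this function preserves the whole structure. A boundary term of the same shape as ours, for vector fields tangent to the boundary, occurs in \cite[Proposition 5]{D2}.

Section 2 proves the hypersurface formula. This takes one line, and needs no reduction to a flat model, no linearisation of the map $\rho\mapsto\trho$ and no decomposition of intrinsic torsion. Section 3 treats $G_{2}$-cobordisms, without Ricci-flatness or the Bochner formula. Section 4 treats maximal sections, where the saving is largest. There we also dispense with the splitting of a singular metric, the division into two cases and the Gauss map argument of \cite[Lemma 4]{D}. Beyond elementary differential geometry and the normal form of a positive $3$-form, we quote only the solubility of the Dirichlet problem for harmonic functions and, at one point, Morrey's analyticity theorem.

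\section{Basics}
\subsection{Algebra and Lie derivatives}

Let $\phi$ be a positive $3$-form on an oriented $7$-manifold $M$ and put $\psi=*\phi$. The structure is {\it closed} if $d\phi=0$ and {\it torsion-free} if $\nabla\phi=0$. In the second case $\phi$ and $\psi$ are both parallel, hence closed. Given a unit tangent vector $\nu$, we can identify the tangent space with $\bR\oplus\bC^{3}$ so that $\nu=\partial_{t}$ and
\begin{equation}
\phi=dt\wedge\omega+\rho,\qquad \psi=\shalf\omega^{2}-dt\wedge\trho. \label{model}
\end{equation}
Here $\omega(v,w)=\langle Iv,w\rangle$ and $\rho+i\trho=dz_{1}dz_{2}dz_{3}$. On $\bC^{3}$ we have
$$ \vol=\ssixth\omega^{3}=\squart\rho\wedge\trho,\qquad \omega\wedge\trho=0,\qquad *\rho=\trho,\qquad |i_{v}\rho|^{2}=2|v|^{2}. $$

An endomorphism $A$ of a Euclidean space acts on forms as a derivation:
$$ (A\cdot\alpha)(v_{1},\dots,v_{k})=\sum_{j}\alpha(v_{1},\dots,Av_{j},\dots,v_{k}). $$
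If $A$ is diagonal in an orthonormal basis, it multiplies each monomial by the sum of the eigenvalues of its factors. So a symmetric $A$ acts on the volume form by its trace, and
\begin{equation}
A\cdot *\alpha=-*(A\cdot\alpha)\quad\mbox{if $A$ is symmetric and trace-free.} \label{star}
\end{equation}

Now let $\xi$ be a vector field on a Riemannian manifold and put $Hv=\nabla_{v}\xi$. For any closed form $\alpha$,
\begin{equation}
d(i_{\xi}\alpha)={\cal L}_{\xi}\alpha=\nabla_{\xi}\alpha+H\cdot\alpha. \label{lie}
\end{equation}
The first equality is Cartan's formula and the second comes from $[\xi,v]=\nabla_{\xi}v-Hv$. Being local, (\ref{lie}) also holds for forms with values in a flat vector bundle.

\subsection{Hypersurfaces}

Let $\phi$ be closed and let $N\subset M$ be a hypersurface with unit normal $\nu$. By (\ref{model}), $N$ carries the forms
$$ \rho=\phi|_{N},\qquad \omega=i_{\nu}\phi|_{N},\qquad \trho=-i_{\nu}\psi|_{N},\qquad \shalf\omega^{2}=\psi|_{N}. $$
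We orient $N$ by $\omega^{3}$. Then $I$ and $\trho$ depend only on $\rho$. The second fundamental form is $B(v,w)=-\langle\nabla_{v}\nu,w\rangle$, which we also view as an endomorphism, and the mean curvature is $\mu={\rm tr}\,B$. (This is the sign in the graph calculation of \cite{D}. The boundary of a ball has $\mu>0$ for the inward normal.) Put
$$ B_{1,1}(v,w)=\shalf\left(B(v,w)+B(Iv,Iw)\right),\qquad \beta_{1,1}(v,w)=B_{1,1}(Iv,w). $$
Directly from the definitions,
\begin{equation}
(B\cdot\omega)(v,w)=B(Iv,w)-B(v,Iw)=2\beta_{1,1}(v,w). \label{beta}
\end{equation}

The form $i\,d\trho=d(\rho+i\trho)$ is the derivative of a $(3,0)$-form, so it has no $(1,3)$ part. As $d\trho$ is real, it has type $(2,2)$. In suitable special unitary co-ordinates at a point it is therefore
$$ d\trho=\lambda_{1}\eta_{2}\eta_{3}+\lambda_{2}\eta_{3}\eta_{1}+\lambda_{3}\eta_{1}\eta_{2},\qquad \eta_{j}=dx_{j}\wedge dy_{j}. $$
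Following \cite{D}, we call $\rho$ {\it mean-convex} if at each point the $\lambda_{j}$ are non-negative and not all zero, and {\it strictly mean-convex} if they are positive. We write $\det(d\trho)=\lambda_{1}\lambda_{2}\lambda_{3}$. The next statement is Proposition 1 of \cite{D}, together with the two refinements noted there.

\begin{prop}
If $\phi$ is torsion-free then $\beta_{1,1}\wedge\omega=\shalf d\trho$. If $\phi$ is torsion-free, or merely closed, then
\begin{equation}
\mu\,\vol=\shalf\,\omega\wedge d\trho. \label{mean}
\end{equation}
Hence $\mu>0$ when $\rho$ is mean-convex, and $\mu\geq\sthreetwo\det(d\trho)^{1/3}$ when $\rho$ is strictly mean-convex.
\end{prop}

For the proof, extend $\nu$ locally to any vector field $\xi$. Then $H$ preserves $TN$ and equals $-B$ there. If $\phi$ is torsion-free, (\ref{lie}) and (\ref{beta}) give
$$ d\trho=-d(i_{\xi}\psi)|_{N}=B\cdot(\shalf\omega^{2})=2\beta_{1,1}\wedge\omega. $$
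This is the first assertion. Multiplying by $\omega$, we get $\omega\wedge d\trho=B\cdot(\sthird\omega^{3})=2\mu\,\vol$, which is (\ref{mean}). In other words $\mu=\shalf(\lambda_{1}+\lambda_{2}+\lambda_{3})$, and the two inequalities follow, the second by comparing arithmetic and geometric means.

If $\phi$ is merely closed we apply (\ref{lie}) to $\phi$ instead, and get
$$ d\omega=(\nabla_{\nu}\phi)|_{N}-B\cdot\rho. $$
Differentiating the identities $|\phi|^{2}=7$ and $|i_{v}\phi|^{2}=3|v|^{2}$ shows that
$$ \langle\nabla_{\nu}\phi,\rho\rangle=\langle\nabla_{\nu}\phi,\phi\rangle-\langle i_{\nu}\nabla_{\nu}\phi,i_{\nu}\phi\rangle=0. $$
If $B$ has orthonormal eigenvectors $v_{j}$ with eigenvalues $b_{j}$ then $\langle B\cdot\rho,\rho\rangle=\sum b_{j}|i_{v_{j}}\rho|^{2}=2\mu$. Since $\omega\wedge\trho=0$, we conclude that
$$ \omega\wedge d\trho=-d\omega\wedge\trho=-\langle d\omega,\rho\rangle\,\vol=2\mu\,\vol. $$
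This completes the proof.

\section{$G_{2}$-cobordisms}
\subsection{A difference of two squares}

Let $X$ be a Riemannian manifold and $E\rightarrow X$ a flat vector bundle with a parallel symmetric bilinear form, which may be indefinite. We use this form to pair the coefficients in wedge products and inner products, so that $a\wedge *b=\langle a,b\rangle\vol_{X}$. (If $X$ is not oriented, $*$ takes values in forms twisted by the orientation bundle.)

\begin{lem}
Let $\alpha$ be an $E$-valued form with $d\alpha=0$ and $d*\alpha=0$. Let $\xi$ be the gradient of a harmonic function and put $\theta=i_{\xi}\alpha\wedge d(i_{\xi}*\alpha)$. Then
$$ d\theta=\left(\langle\nabla_{\xi}\alpha,\nabla_{\xi}\alpha\rangle-\langle H\cdot\alpha,H\cdot\alpha\rangle\right)\vol_{X}. $$
\end{lem}

Indeed $H$ is the Hessian of the function, so it is symmetric and trace-free. Since $\nabla$ commutes with $*$, formulae (\ref{star}) and (\ref{lie}) give
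$$ d\theta=d(i_{\xi}\alpha)\wedge d(i_{\xi}*\alpha)=(\nabla_{\xi}\alpha+H\cdot\alpha)\wedge *(\nabla_{\xi}\alpha-H\cdot\alpha), $$
and the cross terms cancel.

We also record a familiar fact about flows.

\begin{lem}
Let $Z$ be a compact manifold with boundary $Y_{0}\sqcup Y_{1}$. Let $h$ be a $C^{1}$ function equal to $0$ on $Y_{0}$ and to $L>0$ on $Y_{1}$, and let $v$ be a smooth vector field with $dh(v)=1$. Then the flow of $v$ gives a diffeomorphism $Y_{0}\times[0,L]\rightarrow Z$.
\end{lem}

The function $h$ has no interior extremum, so $0<h<L$ in the interior. Thus $v$ points strictly inwards along $Y_{0}$ and strictly outwards along $Y_{1}$. As $h$ grows at unit rate along the flow, every flow line runs from $Y_{0}$ to $Y_{1}$ in time $L$. This proves the lemma.

\subsection{Rigidity}

An integrable $SL(3,\bC)$-structure has $d\trho=0$, so the next statement contains Corollary 1 of \cite{D}.

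\begin{prop}
Let $M$ be a compact connected $7$-manifold with a torsion-free $G_{2}$-structure $\phi$, whose boundary is a disjoint union $N=N_{0}\sqcup N_{1}$ of non-empty closed manifolds. Suppose that $\omega\wedge d\trho\geq0$ on $N$, for the inward normal $\nu$. Then there is a diffeomorphism $M\cong N_{0}\times[0,1]$ under which $\phi$ is translation invariant. In particular the $SL(3,\bC)$-structures on $N_{0}$ and $N_{1}$, oriented as the ends of a cobordism, are isomorphic.
\end{prop}

Solve the Dirichlet problem $\Delta h=0$ with $h=j$ on $N_{j}$, and apply Lemma 1 with $\alpha=\phi$ and $\xi=\nabla h$. Along $N$ we have $\xi=k\nu$ for some function $k$. Since $\omega\wedge\trho=0$,
$$ \theta|_{N}=-k\omega\wedge d(k\trho)=-k^{2}\omega\wedge d\trho. $$
The boundary orientation is opposite to that given by $\omega^{3}$, so Stokes' theorem reads
$$ \int_{M}|H\cdot\phi|^{2}\,\vol_{M}+\int_{N}k^{2}\,\omega\wedge d\trho=0. $$
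Hence ${\cal L}_{\xi}\phi=H\cdot\phi=0$. As $\phi$ determines the metric, $\xi$ is a Killing field, and so the symmetric tensor $H$ vanishes. Thus $|\xi|$ is a non-zero constant and $v=\xi/|\xi|^{2}$ preserves $\phi$. Lemma 2 finishes the proof.

\

{\bf Remark.} For general manifolds of non-negative Ricci curvature the corresponding metric splitting, Proposition 7 of \cite{D}, is a theorem of Ichida \cite{I}. We neither use nor reprove it.

\section{Maximal submanifolds}
\subsection{Branched sections}

Let $P$ be a closed $p$-manifold and $Q\subset P$ a closed co-oriented submanifold of codimension $2$. A flat affine orbifold bundle $V$ over $(P,Q)$ amounts to a flat bundle over $P\setminus Q$, with fibre $\bR^{p,q}$ and structure group the affine isometries, whose monodromy around $Q$ is reflection in a timelike vector. We write $\underline{V}$ for the associated vector bundle.

A {\it branched section} $u$ of $V$ is a section over $P\setminus Q$ which is locally a spacelike embedding and which has the following form near each point of $Q$. In suitable co-ordinates $x$ on a ball centred at the point,
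\begin{equation}
u(x)=(x,f(x),g(x))\in\bR^{p}\times\bR\times\bR^{q-1}. \label{chart}
\end{equation}
The three factors are orthogonal, the first is positive, and the monodromy is $-1$ on the second and trivial on the others. The function $g$ is $C^{1}$ across $Q$. The function $f$ changes sign around $Q$ and is not identically zero. The first derivatives of $f$ and $g$ tend to $0$ at the centre, and their second derivatives are $O(r^{-1/2})$, where $r$ is the distance to $Q$.

These estimates are weaker than those imposed in Section 5 of \cite{D}. The condition $f\not\equiv0$ just says that the section really branches. It is implicit in \cite{D}, which takes its set-up from \cite{D0}, where $f$ has leading term ${\rm Re}(bw^{3/2})$ with $b\neq0$ in a complex co-ordinate $w$ normal to $Q$ (compare \cite[Section 1]{Y}). The example in 4.3 shows that it cannot be left out.

The section is {\it maximal} if its local images have zero mean curvature. This is the equation $d*du=0$ on $P\setminus Q$, where $*$ belongs to the metric induced by $u$.

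Put $Z=P\times[0,L]$ and $S=Q\times[0,L]$, with projection $\pi:Z\rightarrow P$. The same definitions apply to the bundle $\pi^{*}V\times\bR$ over $(Z,S)$, whose fibre is $\bR^{p+1,q}$. Let $e$ be the unit vector in the $\bR$ factor. The following is Proposition 9 of \cite{D}.

\begin{prop}
Let $u_{0},u_{1}$ be branched maximal sections of $V$. Suppose that $\pi^{*}V\times\bR$ has a branched maximal section $U$ equal to $u_{0}$ on $P\times\{0\}$ and to $u_{1}+Le$ on $P\times\{L\}$. Then there are a diffeomorphism $F$ of $(P,Q)$, an isomorphism of flat bundles $\tilde{F}:F^{*}V\rightarrow V$ and a parallel section $s$ of $\underline{V}$ such that
$$ \tilde{F}(F^{*}u_{1})=u_{0}+s. $$
\end{prop}

\subsection{The proof}

We repeat the argument of 3.2 with $\alpha=dU$ in place of $\phi$. Give $Z\setminus S$ the metric induced by $U$. Then $\alpha$ is a $1$-form with values in $E=\pi^{*}\underline{V}\oplus\bR$, and $d\alpha=0$, $d*\alpha=0$. It embeds each tangent space isometrically in $E$, with negative definite normal space.

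Let $h$ be the $\bR$ component of $U$ and put $\xi=\nabla h$. Since $dh=\langle e,\alpha\rangle$, the function $h$ is harmonic and $\alpha(\xi)$ is the tangential part of $e$. In particular $|\xi|\geq1$. The monodromy fixes $e$, so in a chart (\ref{chart}) for $U$ the function $h$ is affine in $x$ and $g$. It is therefore $C^{1}$ on $Z$.

The form $H\cdot\alpha=\alpha\circ H$ takes tangential values. The form $\nabla_{\xi}\alpha$ takes normal values, because $\nabla\alpha$ is the second fundamental form. So the two terms in Lemma 1 have the same sign:
\begin{equation}
d\theta=-\left(\Vert\nabla_{\xi}\alpha\Vert^{2}+|H|^{2}\right)\vol_{Z}, \label{neg}
\end{equation}
where $\Vert\ \Vert^{2}=-\langle\ ,\ \rangle$ is positive definite on normal vectors.

On either end of $Z$ write $\xi=k\nu$, with $\nu$ a unit normal to that end. There $\alpha$ restricts to $du_{j}$ and $i_{\nu}*\alpha$ restricts to $\pm *_{j}du_{j}$, where $*_{j}$ is the star operator of the end. So $\theta$ restricts to
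$$ \pm\left\langle\, k\alpha(\nu)\, ,\ dk\wedge *_{j}du_{j}+k\,d*_{j}du_{j}\,\right\rangle. $$
This is zero, because $\alpha(\nu)$ is orthogonal to the image of $du_{j}$ and $u_{j}$ is maximal.

In a small chart (\ref{chart}) the coefficients of $i_{\xi}\alpha$ and $i_{\xi}*\alpha$ are smooth functions of the first derivatives of $f$ and $g$, which are small. Hence $\theta=O(r^{-1/2})$, where $r$ is now the distance to $S$ in a smooth background metric. Take cut-off functions $0\leq\chi_{\epsilon}\leq1$, equal to $0$ for $r\leq\epsilon$ and to $1$ for $r\geq2\epsilon$, with $d\chi_{\epsilon}=O(\epsilon^{-1})$. The support of $d\chi_{\epsilon}$ has volume $O(\epsilon^{2})$, so Stokes' theorem gives
$$ \int_{Z}\chi_{\epsilon}\,d\theta=-\int_{Z}d\chi_{\epsilon}\wedge\theta=O(\epsilon^{1/2}). $$
Letting $\epsilon\rightarrow0$, we see that both terms in (\ref{neg}) vanish. Then (\ref{lie}) gives $d(\alpha(\xi))=0$. That is, {\it $\alpha(\xi)$ is a parallel section of $E$}. So $|\xi|$ is locally constant, and the vector field $v=\xi/|\xi|^{2}$ satisfies
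\begin{equation}
dh(v)=1,\qquad dU(v)=e+\pi^{*}\sigma \label{par}
\end{equation}
for a parallel section $\sigma$ of $\underline{V}$.

Next we check that $v$ extends smoothly over $S$ and is tangent to it. In a chart (\ref{chart}) we have $dU(v)=(v,\partial_{v}f,\partial_{v}g)$, and this is locally constant. So $v$ is a constant vector $a$ in these co-ordinates, which gives the smooth extension. Also $\partial_{a}f$ is locally constant and changes sign around $S$, so $\partial_{a}f=0$.

Away from $S$ the pair $(f,g)$ solves the maximal graph system $\sum\gamma^{ij}\partial_{i}\partial_{j}(f,g)=0$, where the induced metric $\gamma$ is a polynomial in the first derivatives. Smooth solutions of analytic elliptic systems are real analytic in the interior \cite{Mo}, so each branch of $f$ is analytic. Suppose that $a$ is not tangent to $S$ at a point $x_{0}\in S$ in the interior of $Z$. Choose a small $\delta>0$ and a small ball $D$ about $x_{0}$ such that $D+\delta a$ misses $S$. Using one branch of $f$ on $D+\delta a$, define a single-valued analytic function on $D$ by $f_{1}(x)=f(x+\delta a)$. As $S$ has codimension $2$, the segment from $x$ to $x+\delta a$ misses $S$ for almost all $x\in D$. Since $\partial_{a}f=0$, it follows that $f^{2}=f_{1}^{2}$ on $D\setminus S$. By analyticity each local branch of $f$ is $f_{1}$ or $-f_{1}$, and so is unchanged by continuation around $S$. But it also changes sign. Hence $f\equiv0$, a contradiction. So $v$ is tangent to $S$ in the interior and, by continuity, at the ends.

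Now Lemma 2 shows that the flow $\Phi_{t}$ of $v$ carries $P\times\{0\}$ onto $P\times\{L\}$ in time $L$. The flow preserves $S$, so $\Phi_{L}(x,0)=(F(x),L)$ for a diffeomorphism $F$ of $(P,Q)$. Parallel transport backwards along the paths $t\mapsto\pi\Phi_{t}(x,0)$ defines an isomorphism of flat bundles $\tilde{F}:F^{*}V\rightarrow V$. In a flat trivialisation along a flow line, (\ref{par}) integrates to
$$ U(\Phi_{t}(x,0))=u_{0}(x)+t\,(e+\sigma(x)). $$
At $t=L$ this says that $\tilde{F}(F^{*}u_{1})=u_{0}+L\sigma$, and Proposition 3 is proved.

\subsection{Remarks}

\begin{itemize}
\item The condition $f\not\equiv0$ was used only to show that $v$ is tangent to $S$. Without it the statement is false. Take $P=\bR^{2}/{\bf Z}^{2}$, with $Q$ a pair of points and $q=1$. Let $V$ be the product of the affine $\bR^{2}$-bundle whose holonomy is the lattice of translations and a flat line bundle with monodromy $-1$ around both points. Let $\kappa_{t}$ be an isotopy of $P$, starting at the identity, which moves the two points with constant velocities and ends with a different distance between them. Then $U(x,t)=(\kappa_{t}(x),0,t)$ meets all the other conditions, with $f=0$. But the conclusion would give an isometry, preserving $Q$, between the metrics induced by $u_{0}$ and $u_{1}$, and there is none.

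\item The same proof gives Proposition 8 of \cite{D}. There $Z\subset\bR^{p+1,q}$ is a compact maximal submanifold with corners, bounded by maximal ends $\{0\}\times\Xi_{0}$, $\{L\}\times\Xi_{1}$ and a side $[0,L]\times\Sigma$. On the side $\alpha(\xi)=e$, so $\theta$ restricts to $d(i_{\xi}*dh)$, which is zero because $*dh=i_{\xi}\vol_{Z}$. As before $\alpha(\xi)$ is parallel, so it equals $e$ everywhere and $\Xi_{0}=\Xi_{1}$. For maximal graphs with acausal boundary data, Li \cite[Theorem 2.1]{L} has proved uniqueness without assuming that $Z$ exists.
\end{itemize}

\end{document}
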